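\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\ik}{\int_{\mathbf{k}}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Square-root sum rule and universal bounds for strongly interacting Fermi gases with multiple scattering channels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
With several scattering channels Tan's contact becomes a matrix, whose off-diagonal part is absent from the $1/k^4$ tails of the momentum distributions. We derive a new kind of universal relation, a sum rule for the square root of the momentum distribution, through which that distribution does constrain the cross-channel contact. It is an inequality, holds for any number of channels and atoms, and is saturated in both the BCS and BEC limits. The same argument gives the $1/k^4$ law with an explicit error and bounds the equation of state in closed form. These results are new for a single channel as well. In particular, we prove that the Bertsch parameter obeys $\xi>0.206$, where the best rigorous bound was $\xi\geq0$, and that the energy per impurity in a unitary Fermi sea is at least $-E_F$.
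\end{abstract}

\maketitle

Feshbach resonances give access to Fermi gases whose scattering length exceeds the interparticle distance \cite{Chin}. For a magnetic resonance it usually suffices to keep one scattering continuum. The orbital Feshbach resonance (OFR) of $^{173}$Yb is different \cite{OFR1,OFR2}. Its two thresholds can be separated by as little as the Fermi energy, so that atoms propagate and scatter in both channels.

Much of what is known exactly about resonant gases comes from the universal relations built on Tan's contact \cite{Tan,BP,WC}. Qi extended them to several continua \cite{Qi}, and related contact matrices occur in nuclei and for coupled partial waves \cite{matrix}. In Qi's relations the diagonal contacts $C_{ii}$ fix the $1/k^4$ tails. The cross-channel contact $C_{12}$ enters the thermodynamics but none of these tails. All these relations are identities. They connect the energy and the contacts without saying which values are possible.

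Restrictions of that kind are hard to obtain even for one channel. Moser and Seiringer proved stability and the Tan relations for $N+1$ fermions \cite{MS1}, and stability for $2+2$ fermions \cite{MS2}. Very recently Goto used spin-reflection positivity to treat arbitrary populations $N_\pm$ of equal mass, and constructed the thermodynamic limit \cite{Goto}. In units $m=\hbar=1$, Goto's bound is
\begin{equation}
E\geq-\frac{2N_+N_-}{(N_++N_-)a^2}\label{goto}
\end{equation}
for scattering length $a>0$, and $E\geq0$ for $1/a\leq0$. It contains no Fermi pressure. It therefore leaves open whether the Bertsch parameter $\xi$, the ratio of the unitary to the free ground state energy, is nonzero. Experiment gives $\xi=0.376(4)$ \cite{Ku} and variational methods give upper bounds \cite{Forbes}, but we know of no positive rigorous lower bound. (The Lieb-Thirring inequality of Ref.~\cite{FS} concerns a different model, whose interaction is not purely pairwise.)

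In this Letter, we obtain universal relations that restrict the momentum distribution, the contact matrix and the energy. They all follow from one inequality, which bounds the amplitude for removing a pair by the square root of the momentum distribution. The two main results are the sum rule (\ref{sumrule}) and the energy bound (\ref{master}). The first brackets the cross-channel contact using momentum distributions alone. The second retains the Pauli principle, which lets us prove $\xi>0.206$ and improve Eq.~(\ref{goto}) for polarized gases. Neither assumes equilibrium or homogeneity. We first define the model, then derive the relations, and finally examine the BCS and BEC limits.

We take the model of Refs.~\cite{OFR1,Qi} with an arbitrary number of channels. Channel $i$ consists of two internal states with fields $\alpha_i$ and $\beta_i$, labeled $\sigma=+$ and $-$. All masses are equal and no internal state belongs to two channels. The Hamiltonian is
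\begin{equation}
\hat H=\hat T+\sum_i\frac{\delta_i}{2}\hat N_i+\sum_{ij}g_{ij}\!\int\! d^3\bR\,\Pi_i^\dag\Pi_j+\hat V_{ext}.\label{H}
\end{equation}
Here $\hat T$ is the kinetic energy with dispersion $\epsilon_k=k^2/2$, $\hat N_i$ counts the atoms in channel $i$, the thresholds obey $0=\delta_1\leq\delta_i$, and $\hat V_{ext}\geq0$. We write $\ik=\int d^3\mathbf{k}/(2\pi)^3$ and $\alpha_i(f,\bR)=\ik f(\mathbf{k})e^{i\mathbf{k}\cdot\bR}\alpha_{i\mathbf{k}}$, and similarly for $\beta_i$. The pair operators are
\begin{equation}
\Pi_i(\bR)=\beta_i(\sqrt u,\bR)\,\alpha_i(\sqrt u,\bR),\qquad u=e^{-\tau k^2},
\end{equation}
where $\tau=\pi/(8\Lambda^2)$ and $\Lambda$ is a large cutoff. The couplings are renormalized by
\begin{equation}
g^{-1}=\frac{A}{4\pi}-L,\qquad L=\ik\frac{u^2}{k^2}=\frac{\Lambda}{2\pi^2},\label{ren}
\end{equation}
where the matrix $A$ of inverse scattering lengths is any Hermitian matrix. One channel has $A=1/a$. The OFR has $A_{11}=A_{22}=(a_-^{-1}+a_+^{-1})/2$ and $A_{12}=(a_-^{-1}-a_+^{-1})/2$.

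{\it Contact matrix.} Let $\Psi$ be a normalized state of $N$ atoms. Mixed states are included by purification. Its momentum distributions are normalized by $\ik n_{i\sigma}=N_{i\sigma}$. We define
\begin{equation}
\phi_i(\bR)=-\sum_jg_{ij}\Pi_j(\bR)\Psi,\quad
C_{ij}=\!\int\! d^3\bR\,\langle\phi_j|\phi_i\rangle.\label{C}
\end{equation}
This is the contact matrix, normalized so that the tails are $C_{ii}/k^4$. It is positive semidefinite. By Eq.~(\ref{ren}),
\begin{equation}
X_i\equiv\int\! d^3\bR\,\langle\phi_i|\Pi_i|\Psi\rangle=LC_{ii}-\frac{(AC)_{ii}}{4\pi}.\label{X}
\end{equation}
The interaction energy is $-\sum_iX_i$. The total energy can therefore be written as
\begin{align}
E&=Q-\frac{\Tr(AC)}{4\pi}+\sum_i\frac{\delta_iN_i}{2}+\langle\hat V_{ext}\rangle,\label{E}\\
Q&=\sum_i\Big[\sum_\sigma\ik\epsilon_kn_{i\sigma}-2\re X_i+LC_{ii}\Big].\label{Q}
\end{align}

{\it Zero-range limit.} We need two facts to use these formulas at $\Lambda=\infty$. The first concerns the energy, which is defined there by the standard quadratic form \cite{FT,Goto}, with one amplitude $\phi_i$ for each channel. Let $B$ be the map $\Psi\mapsto\{\Pi_i(\bR)\Psi\}$, and let $G=(\hat T+\lambda)^{-1}$ with $\lambda>0$. A state $\Psi$ in the domain of the form is the norm limit of
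\begin{equation}
\Psi_\Lambda=\Psi_{reg}+GB^\dag\phi,
\end{equation}
where $\Psi_{reg}$ and $\phi$ are fixed elements of the Sobolev spaces $H^1$ and $H^{1/2}$. The matrix $C$ is formed from $\phi$ as before. The energy is given by Eq.~(\ref{E}) with
\begin{equation*}
Q=\langle\Psi_{reg}|\hat T+\lambda|\Psi_{reg}\rangle-\lambda+\lim_{\Lambda\to\infty}\langle\phi|L-BGB^\dag|\phi\rangle.
\end{equation*}
Expanding $\Psi_\Lambda$ shows that this is the limit of Eq.~(\ref{Q}), with $n_{i\sigma}$ and the integral defining $X_i$ evaluated on $(\Psi_\Lambda,\phi)$.

The last term converges to the usual charge form of Refs.~\cite{FT,Goto}, by dominated convergence. Indeed, $L$ and the terms in which $B$ and $B^\dag$ act on the same pair combine into the multiplier
\begin{equation*}
L\big(1-e^{-\tau P^2/2}\big)+e^{-\tau P^2/2}\!\ik\! u^2\Big(\frac1{k^2}-\frac1{k^2+z^2}\Big).
\end{equation*}
Here $P$ is the pair momentum, and $z^2$ is $\lambda+P^2/4$ plus the kinetic energy of the other atoms. The multiplier is at most a constant times $z$ and tends to $z/4\pi$. Each remaining term couples an amplitude depending on a momentum $\mathbf{p}$ to one depending on $\mathbf{p}'$, through a kernel bounded by $2/(p^2+p'^2)$. It converges absolutely for $\phi\in H^{1/2}$ by the Schur test, since $\int d^3\mathbf{p}'/[p'^2(p^2+p'^2)]=2\pi^2/p$.

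The second fact replaces the right-hand side of Eq.~(\ref{X}), and is needed only for the sum rule. Suppose that $\Psi$ also obeys the Bethe-Peierls condition
\begin{equation}
\beta_i(\bR-\tfrac{\mathbf r}{2})\alpha_i(\bR+\tfrac{\mathbf r}{2})\Psi=\frac{\phi_i}{4\pi r}-\frac{(A\phi)_i}{4\pi}+o(1)\label{BP}
\end{equation}
as $r\to0$, in the norm $(\int d^3\bR\,\|\cdot\|^2)^{1/2}$. The vector $\Pi_i\Psi$ is obtained by averaging the left-hand side over $\mathbf r$, with the normalized Gaussian whose Fourier transform is $u$, and multiplying by $e^{-\tau P^2/4}$. The last factor has no effect in the limit, because $\Lambda\langle\phi_i|1-e^{-\tau P^2/4}|\phi_i\rangle\to0$ for $\phi_i\in H^{1/2}$. Evaluated on $(\Psi,\phi)$, the integral defining $X_i$ is thus
\begin{equation}
X_i=C_{ii}\ik\frac{u}{k^2}-\frac{(AC)_{ii}}{4\pi}+o(1).\label{XBP}
\end{equation}

{\it Pair inequality.} We now bound $X_i$, without assuming any relation between $\Psi$ and $\phi$. Fix one channel and drop its index, so that $C$ stands for $C_{ii}$. For bounded, square integrable $f$ and $h$, consider the bilinear form
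\begin{equation}
X(f,h)=\int\! d^3\bR\,\langle\phi(\bR)|\beta(h,\bR)\alpha(f,\bR)|\Psi\rangle.
\end{equation}
Fermi statistics gives the operator norm $\|\beta(h,\bR)\|=\|h\|$, where $\|h\|^2=\ik|h|^2$. Plancherel's theorem gives $\int d^3\bR\,\|\alpha(f,\bR)\Psi\|^2=\|\sqrt{n_+}f\|^2$. The two fields anticommute, so their roles can be exchanged. The Cauchy-Schwarz inequality then yields two bounds,
\begin{equation}
\begin{split}
|X(f,h)|&\leq\sqrt C\,\|\sqrt{n_+}f\|\,\|h\|,\\
|X(f,h)|&\leq\sqrt C\,\|f\|\,\|\sqrt{n_-}h\|.
\end{split}\label{two}
\end{equation}

Either bound alone diverges too fast with $\Lambda$, so we interpolate between them. Choose any positive functions $w_\pm(\mathbf k)$ and set $f_s=\sqrt u\,e^{-sw_+}$ and $h_s=\sqrt u\,e^{-sw_-}$. By Eq.~(\ref{two}) and dominated convergence, $X(f_s,h_s)$ is continuous for $s\geq0$, differentiable for $s>0$, and vanishes as $s\to\infty$. At $s=0$ it is the quantity $X$ that we want. Integrating its derivative gives
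\begin{equation*}
X=\int_0^\infty\!\! ds\,\big[X\big((w_+-c)f_s,h_s\big)+X\big(f_s,(w_-+c)h_s\big)\big]
\end{equation*}
for any real $c$, since the terms containing $c$ cancel. We apply the first bound in Eq.~(\ref{two}) to the first term and the second bound to the second. Using $xy\leq(x^2+y^2)/2$ and $\int_0^\infty ds\,e^{-2sw}=1/(2w)$, we find
\begin{equation}
|X|\leq\frac14\sum_\sigma\ik u\,\frac{(w_\sigma-\sigma c)^2n_\sigma+C}{w_\sigma}.\label{pairw}
\end{equation}
For $C>0$ the fraction is smallest at $w_\sigma=\sqrt{c^2+C/n_\sigma}$. Zeros of $n_\sigma$ are handled by replacing $n_\sigma$ with $n_\sigma+\eta$ and letting $\eta\to0$, and the case $C=0$ is trivial. Restoring the channel index, we obtain
\begin{align}
|X_i|&\leq\frac12\sum_\sigma\ik u\,F_{i\sigma},\label{pair}\\
F_{i\sigma}&=\sqrt{C_{ii}n_{i\sigma}+c_i^2n_{i\sigma}^2}-\sigma c_in_{i\sigma},\label{F}
\end{align}
for arbitrary real $c_i$. For $c_i=0$ we have $F_{i\sigma}=\sqrt{C_{ii}n_{i\sigma}}$, and the step from Eq.~(\ref{two}) to Eq.~(\ref{pair}) is an instance of the Heinz inequality of operator theory \cite{Heinz}. A nonzero $c_i$ improves the bound when the channel is polarized.

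{\it Square-root sum rule.} We insert Eq.~(\ref{XBP}) into Eq.~(\ref{pair}) and subtract $C_{ii}\ik u/k^2$ from both sides. For every channel, every $c_i$, and every state obeying Eq.~(\ref{BP}), this gives
\begin{equation}
S_i\equiv\frac12\sum_\sigma\ik\Big[F_{i\sigma}-\frac{C_{ii}}{k^2}\Big]\geq-\frac{\re(AC)_{ii}}{4\pi}.\label{sumrule}
\end{equation}
The integral is understood as the lower limit, for $\Lambda\to\infty$, of the integral with weight $u$. The weight can be dropped whenever the integral converges. At finite cutoff no boundary condition is needed: by Eq.~(\ref{X}), the inequality holds for every state with the integrand $u(F_{i\sigma}-uC_{ii}/k^2)$.

For one channel with $n_+=n_-=n$, the sum rule reads
\begin{equation}
\ik\Big[\sqrt{n(\mathbf k)}-\frac{\sqrt C}{k^2}\Big]\geq-\frac{\sqrt C}{4\pi a}.\label{single}
\end{equation}
With several channels its right-hand side contains the cross-channel contacts. For two coupled channels we fix the relative phase so that $A_{12}>0$. Together with $C\geq0$, Eq.~(\ref{sumrule}) then gives, for $i=1,2$,
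\begin{equation}
-\frac{A_{ii}C_{ii}+4\pi S_i}{A_{12}}\leq\re C_{12}\leq\sqrt{C_{11}C_{22}}.\label{cross}
\end{equation}
Both ends are fixed by the momentum distributions and the scattering lengths. Thus $C_{12}$, although absent from the tails, is constrained by the distribution as a whole. A positive left-hand side certifies coherence between the channels from a measurement on only one of them.

{\it Energy bound.} Inserting Eq.~(\ref{pair}) into Eq.~(\ref{Q}) gives, at any cutoff,
\begin{equation}
Q\geq\sum_{i\sigma}\ik\Big[\epsilon_kn_{i\sigma}-uF_{i\sigma}+\frac{u^2C_{ii}}{2k^2}\Big].
\end{equation}
Since $F\leq\sqrt{Cn}+2|c|n$, each integrand is at least $\epsilon_k(\sqrt n-u\sqrt C/k^2)^2-2|c|n$. The momentum distributions of $\Psi_\Lambda$ converge to those of $\Psi$ in $L^1$, and hence almost everywhere along a subsequence. We may therefore add $2|c|n$ to the integrand and apply Fatou's lemma. For every state in the domain of the zero-range form, we arrive at
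\begin{equation}
Q\geq\sum_{i\sigma}\ik\Big[\epsilon_kn_{i\sigma}-F_{i\sigma}+\frac{C_{ii}}{2k^2}\Big].\label{master}
\end{equation}
For $c_i=0$ the right-hand side is a sum of squares,
\begin{equation}
Q\geq\sum_{i\sigma}\ik\epsilon_k\Big(\sqrt{n_{i\sigma}}-\frac{\sqrt{C_{ii}}}{k^2}\Big)^2.\label{square}
\end{equation}
By contrast, the integrand $\epsilon_k(n_{i\sigma}-C_{ii}/k^4)$ in the energy relation of Refs.~\cite{Tan,Qi} has no definite sign.

For applications it is convenient to undo the minimization that led from Eq.~(\ref{pairw}) to Eq.~(\ref{F}). Given positive functions $w_{i\sigma}(k)$, define
\begin{align}
e_{i\sigma}(k)&=\frac12\Big[k^2-\frac{(w_{i\sigma}-\sigma c_i)^2}{w_{i\sigma}}\Big],\label{e}\\
\kappa_i&=\frac1\pi\sum_\sigma\int_0^\infty\! dk\,\Big(1-\frac{k^2}{w_{i\sigma}}\Big),\label{kappa}
\end{align}
and let $\kappa$ be the diagonal matrix with entries $\kappa_i$. In all our choices $e_{i\sigma}$ is bounded and the integral converges absolutely. Equations (\ref{E}) and (\ref{master}) imply
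\begin{equation}
E\geq\sum_{i\sigma}\ik\Big(e_{i\sigma}+\frac{\delta_i}2\Big)n_{i\sigma}+\frac{\Tr[(\kappa-A)C]}{4\pi}+\langle\hat V_{ext}\rangle.\label{dual}
\end{equation}
If $\kappa\geq A$ as matrices, the trace is nonnegative and can be dropped. The interacting gas is then bounded below by an ideal gas with dispersions $e_{i\sigma}$.

{\it Momentum tail.} Let $N_{i\sigma}(K)$ be the number of atoms of one species with $k>K$. We restrict Eq.~(\ref{square}) to this region and use the triangle inequality in $L^2$. For every $K>0$,
\begin{equation}
\Big|\sqrt{N_{i\sigma}(K)}-\sqrt{\frac{C_{ii}}{2\pi^2K}}\Big|\leq\frac{\sqrt{2Q}}{K}.\label{tail}
\end{equation}
The error is controlled by the energy. Taking $c_i=0$ and $w_{i\sigma}=k^2+q^2$ in Eq.~(\ref{dual}) gives $\kappa_i=q$, and hence $Q\geq q\Tr C/4\pi-q^2N/2$. We set $q=2\|A\|$ and combine this with $Q\leq E+\|A\|\Tr C/4\pi$ to get
\begin{equation}
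Q\leq2E+2\|A\|^2N.
\end{equation}
Equation (\ref{tail}) therefore proves the integrated $1/k^4$ law with an explicit error. At a given energy per atom, the error in $N_{i\sigma}(K)/N$ is bounded independently of $N$.

{\it Pressure bound.} Let the gas be confined to a container of any shape and of volume $V$. A plane wave restricted to the container has squared norm $V$, so the Pauli principle gives
\begin{equation}
n_{i\sigma}(\mathbf k)\leq V.\label{pauli}
\end{equation}
Li and Yau used this observation to bound sums of Dirichlet eigenvalues, that is, the energy of free fermions \cite{LY}. Equation (\ref{dual}) makes it available for the interacting gas.

Fix a chemical potential $\mu$, put $m_i=2\mu-\delta_i$, and choose $q_i\geq0$ with $q_i^2>m_i$. We take $c_i=0$ and $w_{i\sigma}=\max(k^2,q_i^2)-m_i$. Then $e_{i\sigma}+\delta_i/2-\mu$ equals $(k^2-q_i^2)/2$ for $k<q_i$ and vanishes otherwise, while
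\begin{equation}
\kappa_i=\frac2\pi\Big[q_i-\frac{q_i^3}{3(q_i^2-m_i)}-\int_{q_i}^\infty\!\frac{m_i\,dk}{k^2-m_i}\Big].\label{kq}
\end{equation}
Equations (\ref{dual}) and (\ref{pauli}) now give
\begin{equation}
\frac{\mu N-E}{V}\leq\sum_i\frac{q_i^5}{15\pi^2}\qquad\text{whenever }\kappa\geq A.\label{pressure}
\end{equation}
The supremum of the left-hand side over states and over $N$ is the zero-temperature pressure. Since $\kappa_i\to\infty$ as $q_i\to\infty$, the condition can be met for all couplings and detunings.

Consider one channel with $1/a\leq0$, and write $2\mu=y^2q^2$ with $0<y<1$. The condition holds if
\begin{equation}
\frac1{3(1-y^2)}+y\,\mathrm{artanh}\,y\leq1.\label{y}
\end{equation}
In that case $E\geq y^2q^2N/2-Vq^5/(15\pi^2)$ for every $q$. Define $k_F$ by $N/V=k_F^3/3\pi^2$. The best choice is $q^3=y^2k_F^3$, and we obtain
\begin{equation}
E\geq y^{10/3}\,\frac3{10}Nk_F^2\label{LiYau}
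\end{equation}
for every $N$, every polarization and every container. At $y=0.623$ the two terms in Eq.~(\ref{y}) are $0.5448$ and $0.4547$, so the condition is met, and $y^{10/3}=0.2065$. The thermodynamic limit exists by Theorem 1.4 of Ref.~\cite{Goto}. We conclude that
\begin{equation}
\xi>0.206.\label{xi}
\end{equation}
Resonant attraction thus leaves more than one fifth of the Fermi pressure intact.

{\it Polarized gas.} We now use a nonzero $c$. The choices below can be made in each channel separately, and we state the results for one channel with $N_+\geq N_-$. Put $c=q^2/4$ and
\begin{equation}
W(p)=\tfrac14\big(p+\sqrt{p^2+q^2}\big)^2.
\end{equation}
This function satisfies $(W-c)^2/W=p^2$ and $(W+c)^2/W=p^2+q^2$. For the minority we take $w_-=W(k)$, so that $e_-=-q^2/2$. The substitution $k=q\sinh\theta$ gives
\begin{align}
\int_0^\infty\!\! dk\Big(1-\frac{k^2}{w_-}\Big)&=q\int_0^\infty\!\! d\theta\,(2e^{-2\theta}-e^{-4\theta})\cosh\theta\nonumber\\
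&=\frac{16q}{15}.\label{int1}
\end{align}

For $a>0$ we take $w_+=W(k)$ as well. Then $e_+=0$ and $\kappa=32q/(15\pi)$. Setting $\kappa=1/a$ in Eq.~(\ref{dual}), we find
\begin{equation}
E\geq-\frac{225\pi^2}{2048}\,\frac{N_-}{a^2}\geq-1.085\,\frac{N_-}{a^2}.\label{imb}
\end{equation}
This is stronger than Eq.~(\ref{goto}) for $N_+\geq1.19N_-$. At large polarization the coefficient drops from $2$ to $1.085$. It cannot drop below $1$, since $N_-$ widely separated dimers have energy $-N_-/a^2$.

For $1/a\leq0$ we instead take $w_+=W(0)$ for $k<q$ and $w_+=W(\sqrt{k^2-q^2})$ for $k>q$. Then $e_+=\min(k^2,q^2)/2$. Substituting $k=q\cosh\theta$ for $k>q$, the majority contribution to $\pi\kappa$ is
\begin{equation*}
-\frac q3-q\int_0^\infty\!\! d\theta\,(2e^{-2\theta}+e^{-4\theta})\sinh\theta=-\frac{16q}{15}.
\end{equation*}
This cancels Eq.~(\ref{int1}), so $\kappa=0$. Equations (\ref{dual}) and (\ref{pauli}) give $E\geq q^2(N_+-N_-)/2-Vq^5/(30\pi^2)$. Optimizing $q$, we obtain
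\begin{align}
E&\geq\frac3{10}\Big(\frac{6\pi^2}{V}\Big)^{2/3}(N_+-N_-)^{5/3}\nonumber\\
&\geq\frac35N_+E_F-N_-E_F,\label{polaron}
\end{align}
where $E_F=(6\pi^2N_+/V)^{2/3}/2$ and the second line follows by convexity. The unitary gas thus has at least the bulk Fermi energy of its excess atoms. In particular, the energy per impurity is at least $-E_F$, to be compared with the calculated polaron energy of about $-0.6E_F$ \cite{polaron}. For a single impurity, Moser and Seiringer proved a bound of this order that also retains the finite-size part of the free gas energy \cite{MS3}. Equation (\ref{polaron}) keeps only the bulk part, but it has an explicit constant and covers any number of impurities.

{\it BCS limit.} To see how tight the relations are, we evaluate them on the known leading-order expressions for the OFR \cite{Qi}. The open channel has densities $\rho_\pm$ and a small negative scattering length $a_s$, where
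\begin{equation}
\frac1{a_s}=A_{11}+\frac{A_{12}^2}{\sqrt\delta-A_{22}}
\end{equation}
and $\delta=\delta_2$ is large compared with the Fermi energies. To leading order $(A\phi)_1=\phi_1/a_s$, $(A\phi)_2=\sqrt\delta\,\phi_2$, and $C_{11}=16\pi^2a_s^2\rho_+\rho_-V$.

In the open channel $n_{1\sigma}=V$ inside the Fermi seas. Minimizing over $c_1$ gives $S_1=(C_{11}V\rho_+\rho_-)^{1/2}=-C_{11}/(4\pi a_s)$. In the closed channel $n_{2\sigma}=C_{22}/(k^2+\delta)^2$, and $c_2=0$ gives $S_2=-\sqrt\delta\,C_{22}/4\pi$. Both sum rules are therefore equalities at this order, for any polarization.

For an unpolarized gas with $\sqrt\delta>A_{22}$, the pressure bound is also exact at this order. With $q_2=0$ its condition becomes $\kappa_1\geq1/a_s$, which gives $q_1^2-2\mu\simeq-4\pi a_s\rho_+$. Equation (\ref{pressure}) then reproduces the Hartree-Fock correction $-4\pi a_s\rho_+\rho_-$ to the pressure at fixed $\mu$.

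{\it BEC limit.} Suppose that two atoms can bind. The deepest binding energy $E_b>0$ is the smallest number for which $\kappa_i=\sqrt{E_b+\delta_i}$ satisfies $\kappa\geq A$. Completing the square differently in Eq.~(\ref{square}), we find for every state
\begin{align}
E+\frac{NE_b}2\geq{}&\sum_{i\sigma}\ik\frac{k^2+\kappa_i^2}{2}\Big(\sqrt{n_{i\sigma}}-\frac{\sqrt{C_{ii}}}{k^2+\kappa_i^2}\Big)^2\nonumber\\
&+\frac{\Tr[(\kappa-A)C]}{4\pi}.\label{bec}
\end{align}
Both terms are nonnegative. Hence no state lies below $N/2$ free dimers, which extends Goto's single-channel result to arbitrary channel couplings.

The right-hand side also determines the contact matrix near this threshold. Let the kernel of $\kappa-A$ be spanned by one vector $v$, as it is for two coupled channels, and let $E/N\to-E_b/2$. The trace term forces $C/N$ to become proportional to $vv^\dag$. The squares force $N_i=C_{ii}/(4\pi\kappa_i)+o(N)$. Therefore
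\begin{equation}
\frac{C}{N}\to\frac{4\pi\,vv^\dag}{\sum_j|v_j|^2/\kappa_j}.
\end{equation}
This proves the BEC contacts of Ref.~\cite{Qi} from the limiting energy alone, without assuming a gas of independent molecules.

For dimers $n_{i\sigma}=C_{ii}/(k^2+\kappa_i^2)^2$ and $AC=\kappa C$, so that Eq.~(\ref{sumrule}) with $c_i=0$ is an equality. Its constant is therefore optimal. The deepest dimer of two channels has $v_1v_2>0$, and the two ends of Eq.~(\ref{cross}) coincide. A shallower dimer has $v_1v_2<0$ and saturates only the lower end.

{\it Outlook.} The sum rule and the energy bound apply directly to momentum distributions of a whole trapped cloud, with no local density approximation. They can be tested in alkali gases through Eq.~(\ref{single}), and they supply exact checks on approximate many-body theories. They also hold on the metastable branch used in $^{173}$Yb experiments, whereas the pressure bound is governed by the true ground state, which there contains deeper dimers \cite{He}.

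The value in Eq.~(\ref{xi}) remains well below the measured one. Our estimate $\|\beta(h,\bR)\|=\|h\|$ ignores Pauli blocking by the atoms surrounding a close pair, and including it is a natural route to a better constant. The energy bound relies on equal masses and on channels that share no internal state. Some restriction of this kind is necessary, because the Efimov effect can otherwise make the zero-range energy unbounded from below \cite{BH}.

\end{document}
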